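\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Exchange of stability at steady bifurcations\\ of viscous flow past a body}
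\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study three-dimensional Navier--Stokes flow past an obstacle near a Reynolds number at which a steady flow has a neutral stationary mode. The critical eigenvalue $0$ belongs to the essential spectrum, so the center manifold theorem does not apply. We prove that nearby solutions nevertheless follow the ordinary differential equation given by the Lyapunov--Schmidt bifurcation function. This establishes the principle of exchange of stability, in the nonlinear sense, for bifurcations from a simple zero eigenvalue with any finite order of degeneracy, and for the $O(2)$-symmetric bifurcation by which the wake of a sphere is observed to lose its axial symmetry. The hypotheses are the usual ones on the eigenvalues at the critical Reynolds number, and the flow need not be small.
\end{abstract}

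\section{Introduction}

The principle of exchange of stability says that, near a first instability, the stability of steady states can be read off from the bifurcation equation. It was proved for isolated simple eigenvalues by Crandall and Rabinowitz \cite{CR}, and De Oliveira and Hale \cite{OH} showed that the bifurcation function even determines the flow on the center manifold. For viscous fluids in bounded or periodic containers the theory is classical, see \cite{CI}.

One of the best known steady bifurcations in fluid mechanics is not covered by this theory. Consider the flow past a fixed body,
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla\pi,\quad \Div v=0\ \text{ in }\Omega,\qquad v|_{\partial\Omega}=0,\qquad \lim_{|x|\to\infty}v=\mu e_1,
\end{equation}
where $\Omega\subset\R^3$ is an exterior domain and $\mu>0$ is the Reynolds number. Computations and experiments show that the axisymmetric wake of a sphere becomes unstable at a Reynolds number of about $212$, and that it is replaced by a steady wake with only a plane of symmetry \cite{NA,TLP}. The wake of a disk behaves similarly. Such transitions are described by Landau equations, which are derived by formal expansion \cite{MCS}.

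The goal of this paper is to prove the principle of exchange of stability for steady bifurcations of \eqref{NS}. The difficulty is that $0$ lies in the essential spectrum of the linearization $L$ at a steady flow, for every $\mu$, see \cite{Bab82}. At a steady bifurcation the critical eigenvalue sits exactly at this point. Hence there is no spectral projection onto the critical mode, and the other modes decay only algebraically. Moreover, the critical mode carries a wake, so that the difference of two nearby steady flows has in general infinite energy.

To describe the result, write \eqref{NS} as $\partial_tu=\cF(u,\mu)$, and let $d$ be the dimension of the kernel of $L$ at the critical value $\mu_0$. Lyapunov--Schmidt reduction gives an embedding $a\mapsto K(a,\mu)$ of a ball in $\R^d$ and a vector field $g(\cdot,\mu)$ on this ball, such that the nearby steady flows are the $K(a,\mu)$ with $g(a,\mu)=0$.

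\begin{theorem*}[Reduction without a spectral gap]
Suppose that $0$ is the only eigenvalue of $L$ in the closed right half-plane, and that it is semisimple in the sense of Section~\ref{sec:main}. Let $\eta>0$. Then every solution near the bifurcation point can be written as $u=K(a(t),\mu)+w(t)$, where $w$ is controlled by $w(0)$ and $\dot a$, and
\[
\norm{\dot a-g(a,\mu)}_{L^2(0,t)}\le\eta\norm{\dot a}_{L^2(0,t)}+C\norm{w(0)}
\]
for as long as $a$ stays small, with $C$ independent of $t$ and $\mu$. If $d=1$, an isolated steady flow $K(a_*,\mu)$ is asymptotically stable when $a_*$ is asymptotically stable for $\dot a=g(a,\mu)$, and it is unstable otherwise. The same holds for the circles of steady flows which bifurcate from an axisymmetric wake.
\end{theorem*}

Earlier work on \eqref{NS} treats existence and stability separately. Galdi proved the existence of bifurcating steady flows, using homogeneous Sobolev spaces in which $L$ is a Fredholm operator; see \cite{Gal07} and the account in \cite{Gal20}. Nonlinear stability of large steady flows was derived from conditions on eigenvalues by Sazonov \cite{Saz94,Saz09}, by Deuring and Neustupa \cite{DN} (in the whole space) and by Neustupa \cite{Neu}. These stability criteria exclude a neutral mode, and they do not say which of the bifurcating branches satisfy them. Exchange of stability with essential spectrum up to the imaginary axis was proved for model problems in \cite{KuS,BKSS}. To our knowledge, it was not known for any type of steady bifurcation of \eqref{NS}. Our theorem also covers the critical flow itself and the transition from one steady flow to another.

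We solve for $K$ and $g$ together, prescribing the center component of $K$, as in the parameterization method for center manifolds of Van den Berg, Hetebrij and Rink \cite{BHR}. That method needs a spectral gap to produce an invariant manifold, and the image of our $K$ is not invariant. Instead we estimate the effect of the defect on solutions. This takes two steps. First, when $a$ changes, the wake of $K(a,\mu)$ changes everywhere at once, whereas the true wake adjusts at finite speed. We show that the resulting error is bounded pointwise by the Hardy--Littlewood maximal function of $|\dot a|$. Second, we replace the missing projection by a differential equation which relaxes $a$ towards finitely many local averages of $u$. This device is familiar from data assimilation \cite{AOT}. Here the relaxation is weak, which is what makes $\eta$ small. The use of a Wiener-type inversion theorem for the perturbed Oseen semigroup goes back to Sazonov \cite{Saz09}.

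\subsubsection*{Outline of the paper}

Section~\ref{sec:main} contains the precise statements. The linear estimates, which do not involve the steady flow, are in Section~\ref{sec:oseen}. In Section~\ref{sec:pole} we construct $K$ and $g$ and determine the singularity of the resolvent of $L$ at $0$. Section~\ref{sec:volterra} treats the linearized equation with relaxation, and Section~\ref{sec:proofs} completes the proofs.

\subsubsection*{Future work}

For a given body, such as the sphere, the spectral hypotheses and the signs of the Landau coefficients are known only from computations, and we do not verify them here. In the axisymmetric case we prove convergence to a circle of steady flows, but not to a single point of it. Plane flows would require other estimates, because their wakes decay more slowly.

\subsection{Notation and conventions}

\begin{itemize}
\item The domain $\Omega$ is connected with $C^\infty$ boundary, and $\R^3\setminus\Omega$ lies in the open ball $B_\rho$, $\rho\ge1$. Functions on $\Omega$ are extended by zero. The parameter $\mu$ ranges over a compact interval in $(0,\infty)$, and constants $C$ are uniform in $\mu$.

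\item We write $\norm{\cdot}_p$ for the $L^p$ norm and $\pair uw=\int u\cdot w$ for the bilinear pairing. We use $(\nabla u)_{ij}=\partial_ju_i$, $(\Div F)_i=\sum_j\partial_jF_{ij}$ and
\[
Q(u,w):=-u\otimes w-w\otimes u .
\]
A hat denotes the Laplace transform in time. Spaces are complexified when needed.

\item $P$ is the Helmholtz projection onto $L^p_\sigma$, the closure in $L^p$ of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$. The Oseen operator is $A_\mu:=P(\Delta-\mu\partial_1)$ with domain $D_p:=W^{2,p}\cap W^{1,p}_0\cap L^p_\sigma$, and $T_\mu(t):=e^{tA_\mu}$. We often drop the index $\mu$.

\item We fix $q:=12/5$, with conjugate exponent $q'=12/7$, and set
\begin{gather*}
X:=L^q_\sigma\cap L^6_\sigma,\qquad Y:=L^6+L^\infty,\qquad Z:=L^{6/5}\cap L^3,\qquad \cR:=L^{12/11}_\sigma\cap L^6_\sigma,\\
\cD:=\{u\in D_q\cap D_6 \mid \nabla u\in L^{3/2},\ \partial_1u,\nabla^2u\in L^{12/11}\}.
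\end{gather*}
The norm $\norm u_X=\norm u_q+\norm u_6$ is used for arbitrary vector fields. Note that $\norm{Q(u,w)}_Z\le C\norm u_X\norm w_X$. The phase space $X$ contains both $\cD$ and $H^1\cap L^2_\sigma$.

\item Let $\chi\in C_c^\infty(B_{2\rho})$ be radial with $\chi=1$ on $B_\rho$, and define
\[
Ez:=\curl\Big(\chi(x)\int_0^1s\,z(sx)\times x\,ds\Big),\qquad b:=-Ee_1 .
\]
Then $Ez$ is solenoidal and supported in $B_{2\rho}$, and $\norm{Ez}_{C^k}\le C\norm z_{C^{k+1}(B_{2\rho})}$. If $\Div z=0$, then $Ez=z$ on $B_\rho$ by the Poincar\'e lemma.
\end{itemize}

\subsection{Results from the literature}

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For $1<p<\infty$, $T_\mu$ is an analytic semigroup on $L^p_\sigma$, consistent in $p$, with adjoint $T_{-\mu}$. By \cite{KS,ES}, uniformly for bounded $|\mu|$,
\[
\norm{T(t)f}_r\le Ct^{-\frac32(\frac1p-\frac1r)}\norm f_p\quad(p\le r\le\infty),\qquad \norm{\nabla T(t)f}_p\le Ct^{-\frac12}\norm f_p .
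\]
Both hold for all $t>0$, except that the second is restricted to $t\le1$ if $p>3$.

\item\label{K2} For $\mu\ne0$, the operator $A_\mu:\cD\to\cR$ is an isomorphism. Indeed, for $f\in\cR$, \cite[Theorem VII.7.1]{GalBook} gives a solution of $A_\mu u=f$ with $u\in L^q$, $\nabla u\in L^{3/2}$ and $\partial_1u,\nabla^2u\in L^{12/11}$. Fields of bounded support are dense in $D_{q'}$, so $u\in D_q$ by duality, and then $u=(1-A)^{-1}(u-f)\in D_6$. Uniqueness holds even in $D_q$, by the decay in \ref{K1}.

\item\label{K3} If $\mu_0e_1+U_0$ is a steady solution of \eqref{NS} with $\mu=\mu_0$ and $\nabla U_0\in L^2$, then $U_0$ is smooth, $|U_0(x)|\le C(1+|x|)^{-1}$, $U_0\in L^p$ for $2<p\le\infty$, and $\nabla U_0\in L^p$ for $4/3<p\le\infty$. See \cite{Bab73} and \cite[Sections X.6 and X.8]{GalBook}. With \ref{K2} this gives $U_0-\mu_0b\in\cD$.

\item\label{K4} The kernel $\Gamma(x,t)$ of $e^{t(\Delta-\mu\partial_1)}P$ on $\R^3$ is a translate of the time-dependent Stokes kernel. It satisfies the classical bounds $|\nabla^k\Gamma(x,t)|\le C_k(|x-\mu te_1|^2+t)^{-(3+k)/2}$.

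\item\label{K5} (Paley--Wiener theorem, see \cite{Grip} and \cite[Section 0]{Pruss}.) If $k\in L^1(0,\infty;\cL(Y))$ and $I-\hat k(\lambda)$ is invertible whenever $\re\lambda\ge0$, then there is a resolvent kernel $\tilde k\in L^1(0,\infty;\cL(Y))$ with $\tilde k=k+\tilde k*k=k+k*\tilde k$.
\end{enumerate}

\section{A quantitative formulation of the reduction theorem}\label{sec:main}

The substitution $v=\mu e_1+\mu b+u$ turns \eqref{NS} into
\begin{equation}\label{evol}
\partial_tu=\cF(u,\mu):=A_\mu u+P\Div G(u,\mu),
\end{equation}
where $G(u,\mu):=\mu\nabla b-\mu^2b\otimes e_1-(\mu b+u)\otimes(\mu b+u)$. By a solution we mean a mild solution which is continuous in $X$. Such solutions exist locally and are unique, see Section~\ref{sec:bounded}.

Fix $\mu_0>0$ and a steady flow as in \ref{K3}, and put $u_0:=U_0-\mu_0b\in\cD$. The linearization and its formal adjoint are
\[
Lu:=A_{\mu_0}u+P\Div Q(U_0,u),\qquad L^\dagger\zeta:=A_{-\mu_0}\zeta+P\big((\nabla\zeta+\nabla\zeta^T)U_0\big).
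\]
Let $N$ and $N^\dagger$ be their kernels in $\cD$. Lemmas~\ref{lem:fredholm} and~\ref{lem:pairing} show that these have the same finite dimension $d$, and that $\pair{\phi}{\phi^\dagger}$ converges absolutely for $\phi\in N$ and $\phi^\dagger\in N^\dagger$. Our hypotheses are the following.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The operator $L$ on $L^2_\sigma$, with domain $D_2$, has no eigenvalue $\lambda\neq0$ with $\re\lambda\ge0$.
\item\label{H2} We have $d\ge1$, and the pairing between $N$ and $N^\dagger$ is non-degenerate.
\end{enumerate}
For an isolated eigenvalue, \ref{H2} is equivalent to semisimplicity. It allows us to choose bases $\phi_i$ of $N$ and $\phi_i^\dagger$ of $N^\dagger$, and fields $\psi_i,\ell_i\in C^\infty_{c,\sigma}(\Omega)$, such that
\begin{equation}\label{normal}
\pair{\phi_i}{\phi_j^\dagger}=\pair{\psi_i}{\phi_j^\dagger}=\pair{\phi_i}{\ell_j}=\delta_{ij}.
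\end{equation}
For $c\in\R^d$ we write $\phi c=\sum c_i\phi_i$ and $\psi c=\sum c_i\psi_i$, and we set $\ell u:=(\pair u{\ell_j})_{j}\in\R^d$.

\begin{theorem}[Reduction without a spectral gap]\label{thm:main}
Assume \ref{H1} and \ref{H2}. Near $(0,\mu_0)\in\R^d\times\R$ there are analytic maps $K$ into $\cD$ and $g$ into $\R^d$, with $K(0,\mu_0)=u_0$ and $g(0,\mu_0)=0$, such that
\begin{equation}\label{param}
\cF(K(a,\mu),\mu)=\psi\,g(a,\mu),\qquad \ell(K(a,\mu)-u_0)=a .
\end{equation}
The steady states near $(u_0,\mu_0)$ in $\cD\times\R$ are the $K(a,\mu)$ with $g(a,\mu)=0$.

For every $0<\eta\le1/2$ there are $\kappa,\varepsilon_0>0$ and $C_0\ge1$ with the following property. Let $|\mu-\mu_0|,|a_0|,\norm{w_0}_X<\varepsilon_0$, and let $u$ solve \eqref{evol} with $u(0)=K(a_0,\mu)+w_0$. Define $a$ and $w$ by
\begin{equation}\label{amplitude}
\dot a=g(a,\mu)+\kappa\,\ell w,\qquad a(0)=a_0,\qquad w=u-K(a,\mu).
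\end{equation}
Then $u$ and $a$ exist up to the first time $t_*\le\infty$ at which $|a|=\varepsilon_0$, and:
\begin{enumerate}[label=\Alph*)]
\item For all $t_1<t_*$,
\[
\norm{\dot a-g(a,\mu)}_{L^2(0,t_1)}\le\eta\norm{\dot a}_{L^2(0,t_1)}+C_0\norm{w_0}_X .
\]
\item For all $t_1<t_*$,
\begin{align*}
\norm w_{L^2(0,t_1;Y)}+\sup_{[0,t_1]}\norm w_Y&\le C_0\big(\norm{w_0}_X+\norm{\dot a}_{L^2(0,t_1)}\big),\\
\sup_{[0,t_1]}\norm w_X&\le C_0\big(\norm{w_0}_X+\sup_{[0,t_1]}|a-a_0|\big).
\end{align*}
\item If $t_*=\infty$ and $\dot a\in L^2(0,\infty)$, then $w(t)\to0$ in $L^3\cap L^6$.
\end{enumerate}
\end{theorem}

Let $\cK\subset\cD$ be a compact set of steady states for one value of $\mu$. We call $\cK$ \emph{asymptotically stable} if for every $\varepsilon>0$ there is a $\delta>0$ such that each solution with $\dist_X(u(0),\cK)<\delta$ is global, and its distance to $\cK$ in $L^3\cap L^6$ stays below $\varepsilon$ and tends to $0$. We call $\cK$ \emph{unstable} if there are $\varepsilon>0$, $u_*\in\cK$ and a bounded set $\Omega'\subset\Omega$ such that solutions with arbitrarily small $\norm{u(0)-u_*}_{H^2}$ can reach distance $\varepsilon$ from $\cK$ in $L^2(\Omega')$. Thus instability occurs for perturbations of small energy, and it is visible at a bounded distance from the body.

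\begin{corollary}[Exchange of stability]\label{cor:exchange}
Assume \ref{H1} and \ref{H2}, and suppose that $g=-\nabla_aV$ for an analytic function $V(a,\mu)$. Take $\eta=1/2$, let $\varepsilon_0$ be small enough, and let $|\mu-\mu_0|<\varepsilon_0$.
\begin{enumerate}[label=\roman*)]
\item If $t_*=\infty$, then the $\omega$-limit set of $a$ is a connected set of zeros of $g(\cdot,\mu)$, and $u(t)$ approaches its image under $K(\cdot,\mu)$ in $L^3\cap L^6$.
\item Let $M\subset\{|a|<\varepsilon_0\}$ be a compact connected set of zeros of $g(\cdot,\mu)$, with no other zeros in a neighborhood. If every point of $M$ is a local minimum of $V(\cdot,\mu)$, then $K(M,\mu)$ is asymptotically stable. Otherwise it is unstable.
\end{enumerate}
\end{corollary}

\begin{remark}
If $d=1$, then $g$ is always a gradient, and the zeros of $g(\cdot,\mu)$ are isolated unless $g(\cdot,\mu)\equiv0$. An isolated steady flow $K(a_*,\mu)$ is then asymptotically stable if $g(\cdot,\mu)$ changes sign from positive to negative at $a_*$, and unstable in all other cases. This settles folds, transcritical bifurcations and pitchforks, as well as their degenerate versions. No transversality is required, and $\mu=\mu_0$ is allowed.
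\end{remark}

For bodies of revolution, let $O(2)$ be the group of orthogonal maps fixing $e_1$.

\begin{corollary}[Axisymmetric wakes]\label{cor:sphere}
Let $\Omega$ and $U_0$ be $O(2)$-invariant. Assume \ref{H1} and \ref{H2} with $d=2$, and suppose that the rotations act non-trivially on $N$. Then the choices in \eqref{normal} can be made so that
\[
g(a,\mu)=\big(\alpha(\mu-\mu_0)+\gamma|a|^2+O(|\mu-\mu_0|^2+|a|^4)\big)a .
\]
Suppose $\alpha>0$ and let $\mu$ be close to $\mu_0$.
\begin{enumerate}[label=\roman*)]
\item Let $\gamma<0$. The axisymmetric flow $K(0,\mu)$ is asymptotically stable for $\mu\le\mu_0$. For $\mu>\mu_0$ it is unstable, and the bifurcating circle of steady flows is asymptotically stable. All solutions starting in an $X$-neighborhood of $u_0$, which does not depend on $\mu$, are global and converge in $L^3\cap L^6$ to $K(0,\mu)$ or to the circle. For $\mu>\mu_0$ the latter happens for perturbations of $K(0,\mu)$ which are arbitrarily small in $H^2$.
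\item Let $\gamma>0$. The axisymmetric flow is asymptotically stable for $\mu<\mu_0$ and unstable for $\mu\ge\mu_0$. The circle exists for $\mu<\mu_0$ and is unstable.
\end{enumerate}
\end{corollary}

The numbers $\alpha$ and $\gamma$ are given by the solvability conditions of the formal weakly nonlinear expansion, see \eqref{landau}.

\subsection{Proof scheme of Theorem~\ref{thm:main}}

\begin{enumerate}
\item We bound the response of the Oseen semigroup to forces in divergence form, and to forces which are themselves steady wakes.
\item We show that $\ell(\lambda-L)^{-1}\psi$ behaves like $\lambda^{-1}I$ as $\lambda\to0$ in the right half-plane.
\item We deduce that $L-\kappa\psi\ell$ is stable for small $\kappa>0$, and that the linearized map $\dot a\mapsto\kappa\ell w$ has small norm on $L^2(0,\infty)$.
\item With $\kappa$ fixed, we absorb the nonlinear terms by taking $\varepsilon_0$ small.
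\end{enumerate}

\section{Estimates for the Oseen semigroup}\label{sec:oseen}

The results of this section also hold with $-\mu$ in place of $\mu$, if $x$ is replaced by $-x$ in the functions $J_k$ below. We use the decreasing integrable function
\[
\beta(t):=\min\{t^{-3/4},t^{-9/8}\}.
\]

\subsection{A comparison with the whole space}

For $k=0,1$ and $t\ge0$ define
\[
J_k(x,t):=\int_t^\infty(|x-\mu\tau e_1|^2+\tau)^{-(3+k)/2}\,d\tau,\qquad J(x):=J_0(x,0).
\]
If $\tau\ge1$ or $|x|\ge3\rho$, then $|x-\mu\tau e_1|^2+\tau$ is bounded below, and it changes by a bounded factor when $x$ is moved by at most $2\rho$. So \ref{K4} gives, for every $k\ge0$,
\begin{equation}\label{shift}
\sup_{|y|\le2\rho}|\nabla^k\Gamma(x-y,\tau)|\le C_k(|x-\mu\tau e_1|^2+\tau)^{-3/2}\qquad\text{if }\tau\ge1\text{ or }|x|\ge3\rho .
\end{equation}

\begin{lemma}\label{lem:kernel}\leavevmode
\begin{enumerate}[label=\roman*)]
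\item $J\in L^p(\R^3)$ for $2<p<3$, and $J_1(\cdot,0)$ lies in weak $L^{4/3}(\R^3)$.
\item $(J*J)(y)\le C\log(2+|y|)$.
\item $\sup_x\int_0^\infty J_0(x,t)\,dt<\infty$.
\item $J_0(x,t)\le Ct^{-1}$ and $\norm{J_1(\cdot,t)}_6\le Ct^{-7/6}$. If $|x|\le\mu t/2$, then $J_0(x,t)\le Ct^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega(x)=x_1+x_2^2+x_3^2$ if $x_1\ge0$, and $\omega(x)=|x|^2$ otherwise. Up to a constant, $|x-\mu\tau e_1|^2+\tau$ is bounded below by $|x|^2+\tau$ if $|x|\le1$, and by $\omega(x)+(\max\{x_1,0\}-\mu\tau)^2$ if $|x|\ge1$. Hence
\[
J_k(x,0)\le C|x|^{-1-k}\quad(|x|\le1),\qquad J_k(x,0)\le C\omega(x)^{-1-k/2}\quad(|x|\ge1).
\]

\textit{i)} This follows because $\{\omega<s\}$ has measure at most $Cs^2$ for $s\ge1$.

\textit{ii)} The same bounds give $\int_{B_R}J^2\le C\log R$ for $R\ge2$. By Cauchy--Schwarz, this controls the part of $\int J(x)J(y-x)\,dx$ where $|x|\le2|y|+2$. For the other $x$ we have $x_1\le|x|/2$ or $y_1-x_1<0$, so one of the two factors is at most $C|x|^{-2}$. This function is in $L^{q'}(|x|\ge2)$, and $J\in L^q$.

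\textit{iii)} With $\xi=x_1/\mu$, the integral is at most $\int_0^\infty\tau(\mu^2(\tau-\xi)^2+\tau)^{-3/2}d\tau$. Where $|\tau-\xi|\ge\tau/2$, the integrand is at most $C\min\{\tau^{-1/2},\tau^{-2}\}$. Elsewhere $\tau$ is comparable to $\xi$, and we obtain at most $C\int_\R\xi(s^2+\xi)^{-3/2}ds=2C$.

\textit{iv)} Since $J_0$ decreases in $t$, part iii) gives $J_0\le C/t$. Thus $J_1\le t^{-1/2}J_0\le Ct^{-3/2}$. Together with $J_1(\cdot,t)\le J_1(\cdot,0)$ and i), this gives $\norm{J_1(\cdot,t)}_6^6\le C(t^{-3/2})^{6-4/3}=Ct^{-7}$. For the last claim, use $|x-\mu\tau e_1|\ge\mu\tau/2$.
\end{proof}

Let $p\in\{q,q'\}$ and $\zeta\in L^p_\sigma$. Using a cut-off function and the Bogovski\u{\i} operator on $B_{4\rho}\setminus \overline{B_{3\rho}}$, see \cite[Section III.3]{GalBook}, we split $\zeta=\zeta_0+\zeta_1$ in $L^p_\sigma$. Here $\zeta_0=0$ outside $B_{4\rho}$, $\zeta_1=0$ in $B_{3\rho}$, and $\norm{\zeta_0}_p\le C\norm\zeta_p$.

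\begin{lemma}\label{lem:compare}
Let $z(t):=\Gamma(\cdot,t)*\zeta_1$ and $m(t):=\norm{z(t)}_{C^3(B_{2\rho})}$. Then $m(t)\le C\norm\zeta_p$ for $t\le1$, and
\[
\norm{T(t)\zeta-z(t)}_{W^{1,6}(\Omega)}\le C\big(\beta(t)\norm\zeta_p+m(t)+(\beta*m)(t)\big)\qquad\text{for }t\ge1 .
\]
\end{lemma}

\begin{proof}
The bound on $m$ follows from \eqref{shift}. The field $z-Ez$ is solenoidal, vanishes on $B_\rho$ and has initial value $\zeta_1$. Since $\partial_tz=\Delta z-\mu\partial_1z$, the field $h:=(\partial_t-\Delta+\mu\partial_1)Ez$ satisfies $|h(t)|\le Cm(t)$. It is supported in $B_{2\rho}$, and Duhamel's formula for $z-Ez$ gives
\[
T(t)\zeta-z(t)=T(t)\zeta_0-Ez(t)+\int_0^tT(t-s)Ph(s)\,ds .
\]
By \ref{K1}, $\norm{T(t)f}_{W^{1,6}}$ is at most $Ct^{-1/2}\norm f_6$ for $t\le1$, and at most $C\norm{T(t-\frac12)f}_6\le Ct^{-9/8}\norm f_{12/11}$ for $t\ge1$. We apply this to $\zeta_0$ and $Ph(s)$.
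\end{proof}

\subsection{Forces in divergence form}\label{sec:bounded}

For a tensor field $F\in L^p$, $1<p<\infty$, define $\cT(t)F\in L^p_\sigma$ by $\pair{\cT(t)F}\zeta=-\pair F{\nabla T_{-\mu}(t)\zeta}$. Then $\cT(t+s)=T(t)\cT(s)$, and $\cT(t)F=T(t)P\Div F$ if $F\in W^{1,p}$. By \ref{K1} and duality,
\begin{equation}\label{divest}
\norm{\cT(t)F}_r\le Ct^{-\frac12-\frac32(\frac1p-\frac1r)}\norm F_p\qquad\text{for }\tfrac32\le p\le r\le\infty,\ p<\infty .
\end{equation}
In particular $\norm{\cT(t)F}_X\le Ct^{-3/4}\norm F_Z$ for $t\le1$. So the mild form $u=T(\cdot)u(0)+\cT*G(u,\mu)$ of \eqref{evol} is solved by contraction, on a time interval which depends only on a bound for $\norm{u(0)}_X$. Taking $(p,r)=(3,6),(q',6),(6,\infty),(q,\infty)$ in \eqref{divest}, we also find
\begin{equation}\label{bilinear}
\norm{\cT(t)F}_6\le C\beta(t)\norm F_Z,\qquad \norm{\cT(t)Q(u,w)}_Y\le C\beta(t)\norm u_X\norm w_Y .
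\end{equation}
Directly from \ref{K1} we have
\begin{equation}\label{free}
\norm{T(t)f}_Y\le C(1+t)^{-5/8}\norm f_X .
\end{equation}

\begin{proposition}\label{prop:bounded}
For $F\in C([0,t];Z)$ we have $\norm{(\cT*F)(t)}_X\le C\sup_{[0,t]}\norm F_Z$, with $C$ independent of $t$.
\end{proposition}

\begin{proof}
The $L^6$ bound follows from \eqref{bilinear}, and the part of the integral with $t-s\le1$ is bounded in $L^q$ by \eqref{divest}. As $F(s)\in L^{6/5}$, it remains by duality to show that
\[
\int_1^\infty\norm{\nabla T_{-\mu}(t)\zeta}_6\,dt\le C\norm\zeta_{q'}\qquad\text{for }\zeta\in L^{q'}_\sigma .
\]
We apply Lemma~\ref{lem:compare} to $T_{-\mu}$. The heat kernel gives $\norm{\nabla z(t)}_6\le Ct^{-9/8}\norm\zeta_{q'}$. By \eqref{shift} and Lemma~\ref{lem:kernel}i), we have $\int_0^\infty m\,dt\le C\int J|\zeta_1|\le C\norm\zeta_{q'}$.
\end{proof}

For $\re\lambda\ge0$ we define
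\[
S(\lambda)F:=\int_0^\infty e^{-\lambda t}\cT(t)F\,dt .
\]
By \eqref{bilinear}, this converges in $L^6$ if $F\in Z$, and in $Y$ if $F=Q(u,w)$ with $\norm u_X,\norm w_Y<\infty$. Proposition~\ref{prop:bounded} bounds the truncated integrals in $X$, so that
\begin{equation}\label{Sbound}
\norm{S(\lambda)F}_X\le C\norm F_Z .
\end{equation}
Pairing the truncated integrals with $(\lambda-A_{-\mu})\zeta$, and using $\norm{\nabla T_{-\mu}(t)\zeta}_{q'}\to0$, we see that for $F\in Z$ the field $u=S(\lambda)F$ satisfies
\begin{equation}\label{weak}
\pair u{(\lambda-A_{-\mu})\zeta}=\pair h\zeta-\pair F{\nabla\zeta}\qquad\text{for all }\zeta\in D_{q'},
\end{equation}
with $h=0$. Conversely, if $u\in D_q$ and $(\lambda-A)u=P\Div F$ with $F\in Z\cap W^{1,q}$, then $u=S(\lambda)F$, because $T(t)u\to0$ in $L^6$.

\begin{lemma}\label{lem:far}
Let $\re\lambda\ge0$ and $|\lambda|\le1$. Let $u\in L^q_\sigma$, $F\in Z$ and $h\in L^{q'}\cap L^q$ satisfy \eqref{weak}, and put $c_0=\norm u_q+\norm F_Z+\norm h_q$.
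\begin{enumerate}[label=\roman*)]
\item Almost everywhere outside $B_{3\rho}$, we have $|u|\le C(c_0J+J_1(\cdot,0)*|F|+J*|h|)$.
\item If $\lambda=0$ and $h=0$, then $|\nabla^k\Gamma(\cdot,t)*u|\le Cc_0(J_0(\cdot,t)+t^{-7/6})$ for $t\ge1$ and $0\le k\le3$.
\item If $u=S(\lambda)F$, then $|u|\le C\norm F_ZJ+u^\sharp$ with $\norm{u^\sharp}_{q'}\le C\norm F_Z$. Moreover, $\norm u_p\le C_p\norm F_Z$ for $2<p\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in W^{2,q'}(\R^3)$ be smooth and solenoidal. We test \eqref{weak} with $\zeta-E\zeta\in D_{q'}$ and obtain
\[
\pair u{(\lambda-\Delta-\mu\partial_1)\zeta}=\pair h\zeta-\pair F{\nabla\zeta}+\Lambda(\zeta),
\]
where $\Lambda$ is linear and $|\Lambda(\zeta)|\le Cc_0\norm\zeta_{C^3(B_{2\rho})}$. If we take for $\zeta$ the columns of $\Gamma(x-\cdot,\tau)$, this becomes
\[
-\partial_\tau\big[e^{-\lambda\tau}(\Gamma(\cdot,\tau)*u)(x)\big]
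=e^{-\lambda\tau}\big[(\Gamma(\cdot,\tau)*h)(x)+(\nabla\Gamma(\cdot,\tau)*F)(x)+\Lambda(\Gamma(x-\cdot,\tau))\big].
\]
The field $\Gamma(\cdot,\tau)*u$ tends to $u$ in $L^q$ as $\tau\to0$. It tends to $0$ uniformly, with all derivatives, as $\tau\to\infty$. Integration over $(0,\infty)$ and \eqref{shift} give i). For ii), we differentiate in $x$, integrate over $(t,\infty)$ and use $J_1(\cdot,t)*|F|\le\norm{J_1(\cdot,t)}_6\norm F_{6/5}$.

For iii), we have $c_0\le C\norm F_Z$ by \eqref{Sbound}. Young's inequality for weak $L^{4/3}$ gives $\norm{J_1(\cdot,0)*|F|}_{q'}\le C\norm F_{6/5}$, and we include the part of $|u|$ in $B_{3\rho}$ in $u^\sharp$. We may replace $u^\sharp$ by $\min\{u^\sharp,|u|\}\in L^{q'}\cap L^q$, which gives the last claim.
\end{proof}

\subsection{Forces with a wake}

On a time interval $(0,t_1)$ we write $\tnorm w:=\norm w_{L^2(0,t_1;Y)}+\norm w_{L^\infty(0,t_1;Y)}$. The next estimate is the main one of this section. For $\Phi=S(0)F$ it only gives $\norm{T(t)\Phi}_\infty=O(t^{-1})$, which is not integrable. However, at each point $x$ the bound is integrable in time, uniformly in $x$.

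\begin{proposition}\label{prop:wake}
For $F\in Z$, $x\in\Omega$ and $t>0$,
\begin{equation}\label{pointwise}
|(T(t)S(0)F)(x)|\le C\big(J_0(x,t)+\beta(t)\big)\norm F_Z .
\end{equation}
For $F\in C([0,t_1];Z)$ we have $\tnorm{T*S(0)F}\le C\norm F_{L^2(0,t_1;Z)}$, with $C$ independent of $t_1$.
\end{proposition}

\begin{proof}
Let $\norm F_Z=1$ and $\zeta=S(0)F$. For $t\le1$ we have $\norm{T(t)\zeta}_\infty\le Ct^{-1/4}\norm\zeta_6\le C\beta(t)$. For $t\ge1$ we use Lemma~\ref{lem:compare} with $p=q$. Since $|\nabla^k\Gamma(\cdot,t)*\zeta_0|\le Ct^{-3/2}$, Lemma~\ref{lem:far}ii) gives
\[
|\nabla^kz(x,t)|\le C(J_0(x,t)+t^{-7/6})\qquad\text{for }t\ge1,\ 0\le k\le3 .
\]
By Lemma~\ref{lem:kernel}iv) we get $m(t)\le C(1+t)^{-7/6}$, and hence $m+\beta*m\le C\beta$ for $t\ge1$. Since $W^{1,6}\subset L^\infty$, this proves \eqref{pointwise}.

Now put $f(s)=\norm{F(s)}_Z$, extended by zero. The function $t\mapsto J_0(x,t)+\beta(t)$ is decreasing, so it is a superposition of indicator functions of intervals $(0,\tau)$. Its integral is bounded uniformly in $x$ by Lemma~\ref{lem:kernel}iii). Therefore
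\[
\norm{(T*S(0)F)(t)}_\infty\le C\sup_{\tau>0}\frac1\tau\int_{t-\tau}^tf(s)\,ds ,
\]
and the Hardy--Littlewood maximal theorem gives the bound in $L^2(0,t_1;Y)$. The bound in $L^\infty(0,t_1;Y)$ follows from \eqref{free}, \eqref{Sbound} and Cauchy--Schwarz.
\end{proof}

\section{A pole in the essential spectrum}\label{sec:pole}

In this section $\mu=\mu_0$, unless the dependence on $\mu$ is indicated.

\subsection{The direct and adjoint modes}

The two lemmas of this subsection do not use \ref{H1} or \ref{H2}. We first note that $L$ and $L^\dagger$ are first order perturbations of Oseen operators with bounded coefficients. With domains $D_p$ and $D_{p'}$ they therefore generate analytic semigroups, and they are each other's adjoints.

\begin{lemma}\label{lem:fredholm}
The operators $L,L^\dagger:\cD\to\cR$ are Fredholm of index $0$, and $\pair{Lu}\zeta=\pair u{L^\dagger\zeta}$ for $u,\zeta\in\cD$. Furthermore, $\dim N=\dim N^\dagger$.
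\end{lemma}

\begin{proof}
Elements of $\cD$ lie in $L^4\cap L^\infty$ and have gradients in $L^{3/2}\cap L^6$. Thus $(u,w)\mapsto P(u\cdot\nabla w)$ is bounded from $\cD\times\cD$ to $\cR$. The corresponding norms of $U_0$ and $\nabla U_0$ outside $B_R$ tend to $0$ as $R\to\infty$. With Rellich's theorem it follows that $L-A_{\mu_0}$ and $L^\dagger-A_{-\mu_0}$ are compact, and \ref{K2} gives the first claim.

For $u,\zeta\in\cD$ we have
\[
\pair{A_{\mu_0}u}{T_{-\mu_0}(t)\zeta-\zeta}=\int_0^t\pair{T_{\mu_0}(s)A_{\mu_0}u}{A_{-\mu_0}\zeta}\,ds=\pair{T_{\mu_0}(t)u-u}{A_{-\mu_0}\zeta}.
\]
Both $T_{-\mu_0}(t)\zeta$ and $T_{\mu_0}(t)u$ tend to $0$ in $L^{12}$, so $\pair{A_{\mu_0}u}\zeta=\pair u{A_{-\mu_0}\zeta}$. The terms containing $U_0$ may be integrated by parts, as all three factors lie in $W^{1,3}$. Hence $N^\dagger$ annihilates the range of $L$, which has codimension $\dim N$. So $\dim N^\dagger\le\dim N$, and the reverse inequality follows in the same way.
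\end{proof}

In general, the modes are not square integrable. Their product is integrable because the wake of $\phi\in N$ lies downstream and that of $\phi^\dagger\in N^\dagger$ upstream.

\begin{lemma}\label{lem:pairing}
Let $\phi^\dagger\in N^\dagger$. Let $v_n=S(\lambda_n)F_n$, where $\re\lambda_n\ge0$, $|\lambda_n|\le1$ and $F_n$ is bounded in $Z$. If $v_n\to v$ in $Y$, then $v_n\cdot\phi^\dagger$ and $v\cdot\phi^\dagger$ are integrable and $\pair{v_n}{\phi^\dagger}\to\pair v{\phi^\dagger}$. In particular, $v\cdot\phi^\dagger$ is integrable for $v\in N$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:far}i), with $-\mu_0$, to $\phi^\dagger$, with $\lambda=0$, $F=0$ and $h=(\nabla\phi^\dagger+(\nabla\phi^\dagger)^T)U_0$. For $|x|\ge3\rho$ this gives
\[
|\phi^\dagger(x)|\le CJ(-x)+C\int J(y-x)|h(y)|\,dy .
\]
By Lemma~\ref{lem:kernel}ii),
\[
\int J|\phi^\dagger|\le C+C\int|h(y)|\log(2+|y|)\,dy\le C+C\norm{\nabla\phi^\dagger}_{3/2}\norm{U_0\log(2+|\cdot|)}_3 .
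\]
This is finite, since $|U_0|^3\log^3(2+|y|)\le C|U_0|^{5/2}$ by \ref{K3}. Now Lemma~\ref{lem:far}iii) gives
\[
\int_{|x|>R}|v_n||\phi^\dagger|\le C\int_{|x|>R}J|\phi^\dagger|+C\norm{\phi^\dagger}_{L^q(|x|>R)},
\]
which tends to $0$ as $R\to\infty$, uniformly in $n$. On bounded sets $v_n\to v$ in $L^6$, and the convergence follows. Finally, $v\in N$ satisfies $v=S(0)Q(U_0,v)$, so we may take a constant sequence.
\end{proof}

\subsection{A parameterization}

From now on we assume \ref{H1} and \ref{H2}. Put $\Psi c:=x\otimes\psi c$, so that $\Div\Psi c=\psi c$.

\begin{proposition}\label{prop:param}
The maps $K$ and $g$ of Theorem~\ref{thm:main} exist, and $D_aK(0,\mu_0)=\phi$ and $D_ag(0,\mu_0)=0$. There is an analytic map $\tilde F$ with values in $Z$ such that
\begin{equation}\label{Ktilde}
\tilde K(a,\mu):=K(a,\mu)-\psi a=S_\mu(0)\tilde F(a,\mu),\qquad -A_\mu\tilde K=P\Div\tilde F .
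\end{equation}
\end{proposition}

\begin{proof}
The map $\cF:\cD\times\R\to\cR$ is a continuous polynomial. The linearization of \eqref{param} with respect to $(K,g)$ is $(v,c)\mapsto(Lv-\psi c,\ell v)$, which is Fredholm of index $0$. If $(v,c)$ is in its kernel, then pairing with $\phi_j^\dagger$ gives $c=0$. Hence $v\in N$ and $\ell v=0$, so $v=0$. The analytic implicit function theorem gives $K$ and $g$, their derivatives at $(0,\mu_0)$, and local uniqueness. The latter implies the statement on steady states. Finally, \eqref{Ktilde} holds with $\tilde F=G(K,\mu)-\Psi g+\nabla\psi a-\mu\,\psi a\otimes e_1$.
\end{proof}

\subsection{The resolvent near zero}

Define $k_\mu(t)w:=\cT_\mu(t)Q(U_0,w)$, and write $k=k_{\mu_0}$. Then $\hat k(\lambda)w=S(\lambda)Q(U_0,w)$.

\begin{lemma}\label{lem:k}
The operators $k_\mu(t)$ are compact on $Y$, and $\mu\mapsto k_\mu$ is continuous with values in $L^1(0,\infty;\cL(Y))$.
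\end{lemma}

\begin{proof}
By \eqref{bilinear}, $\norm{k_\mu(t)}\le C\beta(t)\norm{U_0}_X$. The contour integral for an analytic semigroup shows that $T_\mu(t)\in\cL(L^p_\sigma,D_p)$ is continuous in $(\mu,t)$ for $t>0$. By duality, the same holds for $\cT_\mu(t)=T_\mu(t/2)\cT_\mu(t/2)\in\cL(L^p,D_p)$. As $Q(U_0,\cdot)$ maps $Y$ into $L^6$, the map $(\mu,t)\mapsto k_\mu(t)$ is norm continuous, and we conclude by dominated convergence.

To prove compactness, we may approximate $U_0$ in the norm of $X$ by $U_01_{B_R}$. The map $F\mapsto\cT(t)(1_{B_R}F)$ is compact on $L^6$, because it is the adjoint of $-1_{B_R}\nabla T_{-\mu}(t)$, which is compact by Rellich's theorem.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $\re\lambda\ge0$, $c\in\mathbb C^d$, and let $v\in Y$ satisfy $v=\hat k(\lambda)v+S(\lambda)\Psi c$. Then $v\in D_q\cap D_6$, $(\lambda-L)v=\psi c$ and $\norm v_X\le C(\norm v_Y+|c|)$. Moreover, $v\in D_2$ if $\lambda\ne0$, $v\in D_{q'}$ if $\re\lambda>0$, and $v\in\cD$ if $\lambda=0$.
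\end{lemma}

\begin{proof}
Split $U_0=U'+U''$ with $U'=U_01_{B_R}$. By \eqref{bilinear} and \eqref{Sbound}, we can fix $R$ so that $S(\lambda)Q(U'',\cdot)$ has norm at most $1/2$ on both $X$ and $Y$, for all $\lambda$. Since
\[
v-S(\lambda)Q(U'',v)=S(\lambda)\big(Q(U',v)+\Psi c\big),\qquad\norm{Q(U',v)}_Z\le C\norm v_Y,
\]
the Neumann series gives $v\in X$ and the asserted bound. Now \eqref{weak} reads $\pair v{(\lambda-L^\dagger)\zeta}=\pair{\psi c}\zeta$ for $\zeta\in D_{q'}$. Hence $v\in D_q$ and $(\lambda-L)v=\psi c$. By Sobolev embedding, $v,\nabla v\in L^q\cap L^6$. So
\[
f:=(\lambda-A)v=\psi c-P(U_0\cdot\nabla v+v\cdot\nabla U_0)
\]
lies in $L^p_\sigma$ for $6/5\le p\le6$, and $v\in D_6$.

If $\lambda$ is in the resolvent set of $A$ on $L^p_\sigma$, $p\in\{2,q'\}$, then $v=(\lambda-A)^{-1}f\in D_p$, because both sides equal the $L^6$ limit of $\int_0^te^{-\lambda s}T(s)f\,ds$. For $\re\lambda>0$ this applies with $p=q'$, as $T$ is bounded. For $\lambda\neq0$ it applies with $p=2$, as the numerical range of $A$ lies in $\{(\operatorname{Im}z)^2\le-\mu_0^2\re z\}$.

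If $\lambda=0$, then $v\in L^{24/11}$ by Lemma~\ref{lem:far}iii), so $v=(1-A)^{-1}(v+f)\in D_{24/11}$. Together with \ref{K3} this gives $f\in\cR$, and $v\in\cD$ by \ref{K2}.
\end{proof}

By these two lemmas, \ref{H1} and the Fredholm alternative, $I-\hat k(\lambda)$ is invertible on $Y$ for all $\lambda$ in $\Pi:=\{\re\lambda\ge0,\ \lambda\ne0\}$. On $\Pi$ we define
\[
\Xi(\lambda):=(I-\hat k(\lambda))^{-1}S(\lambda)\Psi,\qquad H(\lambda):=\ell\,\Xi(\lambda),\qquad\Theta(\lambda):=\lambda H(\lambda)-I .
\]
The $d\times d$ matrix $H$ is continuous on $\Pi$. It is bounded away from $\lambda=0$, since $\hat k(\lambda)\to0$ as $|\lambda|\to\infty$.

\begin{proposition}\label{prop:pole}
We have $\Theta(\lambda)\to0$ as $\lambda\to0$ in $\Pi$.
\end{proposition}

\begin{proof}
By continuity, it suffices to consider sequences $\lambda_n\to0$ with $\re\lambda_n>0$. For a bounded sequence $c_n\in\mathbb C^d$, put $v_n=\lambda_n\Xi(\lambda_n)c_n$. By Lemma~\ref{lem:regular}, $v_n\in D_{q'}$ and $(\lambda_n-L)v_n=\lambda_n\psi c_n$. Pairing with $\phi^\dagger_j\in D_q$ gives
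\begin{equation}\label{moment}
\big(\pair{v_n}{\phi^\dagger_j}\big)_j=c_n .
\end{equation}

We claim that $v_n\to\phi c$ in $Y$ if $v_n$ is bounded in $Y$ and $c_n\to c$. Indeed, in that case $v_n=\hat k(0)v_n+o(1)$. By compactness, every subsequence has a further subsequence converging to some $v=\hat k(0)v$, and $v\in N$ by Lemma~\ref{lem:regular}. The same lemma bounds $v_n$ in $X$. So $v_n=S(\lambda_n)F_n$, where $F_n=Q(U_0,v_n)+\lambda_n\Psi c_n$ is bounded in $Z$. By Lemma~\ref{lem:pairing} we can pass to the limit in \eqref{moment}, and \eqref{normal} gives $v=\phi c$.

Now let $c_n=c$ be constant. If $\norm{v_n}_Y\to\infty$ along a subsequence, then the claim for $c/\norm{v_n}_Y$ says that the unit vectors $v_n/\norm{v_n}_Y$ tend to $0$, which is absurd. Thus $v_n$ is bounded, and $\lambda_nH(\lambda_n)c=\ell v_n\to\ell\phi c=c$.
\end{proof}

\section{A Volterra equation with relaxation}\label{sec:volterra}

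\subsection{The choice of $\kappa$}

On $\Pi$ we have $|\lambda+\kappa|\ge\max\{|\lambda|,\kappa\}$. So for every $r>0$,
\[
\sup_{\lambda\in\Pi}\frac{\kappa|\Theta(\lambda)|}{|\lambda+\kappa|}\le\sup_{|\lambda|\le r}|\Theta(\lambda)|+\kappa\Big(\sup_{|\lambda|\ge r}|H(\lambda)|+\frac1r\Big).
\]
Given $\eta$, Proposition~\ref{prop:pole} allows us to choose first $r$ and then $\kappa>0$ such that
\begin{equation}\label{kappa}
\kappa|\Theta(\lambda)|\le\frac\eta8|\lambda+\kappa|\qquad\text{for all }\lambda\in\Pi .
\end{equation}
From now on $\kappa$ is fixed, and constants may depend on it. Define
\[
k^\kappa_\mu(t)w:=\cT_\mu(t)\big(Q(U_0,w)-\kappa\Psi\ell w\big).
\]
Lemma~\ref{lem:k} also holds for $k^\kappa_\mu$, and $\norm{k_\mu^\kappa(t)}\le C\beta(t)$.

\begin{proposition}\label{prop:volterra}
For $\mu$ near $\mu_0$, the kernel $k_\mu^\kappa$ has a resolvent kernel $\tilde k_\mu\in L^1(0,\infty;\cL(Y))$, which depends continuously on $\mu$. If $w\in C([0,t_1];X)$ and $h=w-k_\mu^\kappa*w$, then $w=h+\tilde k_\mu*h$ and
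\[
\tnorm w\le C\tnorm h,\qquad\sup_{[0,t_1]}\norm w_X\le C\sup_{[0,t_1]}\norm h_X .
\]
\end{proposition}

\begin{proof}
For $\lambda\in\Pi$ we have
\begin{equation}\label{factor}
I-\hat k^\kappa_{\mu_0}(\lambda)=(I-\hat k(\lambda))(I+\kappa\,\Xi(\lambda)\ell).
\end{equation}
The second factor is invertible if the matrix $I+\kappa H=\lambda^{-1}((\lambda+\kappa)I+\kappa\Theta)$ is, and this holds by \eqref{kappa}. If $v=\hat k^\kappa_{\mu_0}(0)v$, then $v\in\cD$ and $Lv=\kappa\psi\ell v$ by Lemma~\ref{lem:regular}. Pairing with $\phi_j^\dagger$ gives $\ell v=0$, so $v\in N$ and $v=0$. By compactness, $I-\hat k^\kappa_{\mu_0}(0)$ is invertible as well. Now \ref{K5} gives $\tilde k_{\mu_0}$. In the Banach algebra $\mathbb CI\oplus L^1(0,\infty;\cL(Y))$ the invertible elements form an open set on which inversion is continuous. This gives $\tilde k_\mu$.

Young's inequality yields the first estimate, and also $\sup\norm w_Y\le C\sup\norm h_X$. With $U_0=U'+U''$ as in Lemma~\ref{lem:regular}, Proposition~\ref{prop:bounded} gives
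\[
\sup\norm w_X\le\sup\norm h_X+C\norm{U''}_X\sup\norm w_X+C_R\sup\norm w_Y .
\]
For large $R$ the middle term is absorbed, and the second estimate follows.
\end{proof}

\subsection{A small gain}

The remainder $w$ in Theorem~\ref{thm:main} is forced by $-D_a\tilde K(a,\mu)\dot a$. We therefore introduce
\[
W_\mu(t):=T_\mu(t)D_a\tilde K(0,\mu),\qquad\nu_\mu:=\ell\,(W_\mu+\tilde k_\mu*W_\mu).
\]
The kernel $\nu_\mu$ takes values in the $d\times d$ matrices.

\begin{proposition}\label{prop:gain}
For $\mu$ near $\mu_0$, all $t_1>0$ and all $f\in L^2(0,t_1;\R^d)$,
\[
\kappa\norm{\nu_\mu*f}_{L^2(0,t_1)}\le\frac\eta2\norm f_{L^2(0,t_1)}.
\]
\end{proposition}

\begin{proof}
\textbf{Step A.} We show that $\mu\mapsto\nu_\mu$ is continuous with values in $L^1(0,\infty)$. By \eqref{Ktilde}, the bound \eqref{pointwise} applies to $W_\mu$. With Lemma~\ref{lem:kernel}iv) we find, for $s\ge1$, that $|W_\mu(s)|\le Cs^{-9/8}$ on $|x|\le\mu s/2$ and $|W_\mu(s)|\le Cs^{-1}$ everywhere. From $U_0\in L^{11/5}$ and $|U_0|\le C(1+|x|)^{-1}$ we get $\norm{U_01_{|x|>R}}_X\le CR^{-1/12}$ for $R\ge1$. We split $U_0$ and $W_\mu(s)$ at $|x|=\mu s/2$ and use \eqref{bilinear}. Together with \eqref{free} for bounded $s$, this gives
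\[
|\ell W_\mu(s)|\le C(1+s)^{-9/8},\qquad\norm{k_\mu^\kappa(t)W_\mu(s)}_Y\le C\beta(t)(1+s)^{-13/12}.
\]
By dominated convergence, $\ell W_\mu$ and $k_\mu^\kappa*W_\mu$ are integrable in time and continuous in $\mu$. The claim follows, because $\tilde k_\mu*W_\mu=k_\mu^\kappa*W_\mu+\tilde k_\mu*(k_\mu^\kappa*W_\mu)$.

\textbf{Step B.} Let $\mu=\mu_0$ and $\re\lambda>0$. The Laplace transform $y$ of $W_{\mu_0}+\tilde k_{\mu_0}*W_{\mu_0}$ satisfies
\[
(I-\hat k^\kappa_{\mu_0}(\lambda))y=(\lambda-A)^{-1}(\phi-\psi).
\]
From $L\phi=0$ we get $(I-\hat k(\lambda))\phi=\lambda(\lambda-A)^{-1}\phi$. So \eqref{factor} gives $(I+\kappa\Xi\ell)y=\lambda^{-1}\phi-\Xi$. We apply $\lambda\ell$ to both sides and find
\[
\big((\lambda+\kappa)I+\kappa\Theta(\lambda)\big)\hat\nu_{\mu_0}(\lambda)=-\Theta(\lambda).
\]
By \eqref{kappa}, $\kappa|\hat\nu_{\mu_0}|\le\eta/4$. Since $\nu_{\mu_0}\in L^1$, this extends to the imaginary axis, and Plancherel's theorem gives the assertion for $\mu_0$ with constant $\eta/4$. By Step A, $\kappa\norm{\nu_\mu-\nu_{\mu_0}}_{L^1}\le\eta/4$ for $\mu$ near $\mu_0$.
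\end{proof}

\section{Reduction and exchange of stability}\label{sec:proofs}

We suppress $\mu$ in $K$, $\tilde K$, $\tilde F$, $g$ and $V$. If $\norm w_Y<\varepsilon$, then $\norm{(|w|-\varepsilon)_+}_6\le\varepsilon$ and $\norm{\min\{|w|,\varepsilon\}}_6\le\varepsilon^{3/5}\norm w_q^{2/5}$. Hence
\begin{equation}\label{interpolation}
\norm w_6\le\norm w_Y+\norm w_Y^{3/5}\norm w_q^{2/5},\qquad\norm w_3\le\norm w_q^{2/3}\norm w_6^{1/3}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

The first part is Proposition~\ref{prop:param}. Below, the constants $C$ do not depend on $\varepsilon_0$, $\delta$ or $t_1$. Let $[0,t_1]$ be an interval on which $u$ and $a$ exist and $|a|<\varepsilon_0$. The curve $K(a(t))$ is $C^1$ in $\cD$. By \eqref{param} and \eqref{amplitude},
\[
\partial_tK(a)-\cF(K(a),\mu)=D_aK(a)\dot a-\psi g(a)=\partial_t\tilde K(a)+\kappa\psi\ell w .
\]
We subtract this from \eqref{evol}. With $\tilde U:=\mu b+K(a)-U_0+\frac12w$, the mild form of the result is
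\begin{equation}\label{weq}
w-k_\mu^\kappa*w=h:=T(\cdot)w_0-T*\partial_t\tilde K(a)+\cT*Q(\tilde U,w).
\end{equation}
Note that $\norm{\tilde U}_X\le C(\varepsilon_0+\norm w_X)$.

\textbf{Step A: the bound in $X$.} Integration by parts and \eqref{Ktilde} give
\[
T*\partial_t\tilde K(a)=\tilde K(a)-\tilde K(a_0)-\cT*\big(\tilde F(a)-\tilde F(a_0)\big).
\]
Suppose that $\norm w_X\le\delta$ on $[0,t_1]$. By Propositions~\ref{prop:bounded} and~\ref{prop:volterra},
\[
\sup\norm w_X\le C\big(\norm{w_0}_X+\sup|a-a_0|+(\varepsilon_0+\delta)\sup\norm w_X\big).
\]
For $\varepsilon_0\le\delta$ and $\delta$ small, the last term is absorbed. This gives the second estimate in B), and in particular $\norm w_X\le C\varepsilon_0$. We take $\varepsilon_0$ so small that this is at most $\delta/2$. By continuity, the assumption $\norm w_X\le\delta$ then holds as long as $|a|<\varepsilon_0$. Thus $u$ stays bounded in $X$, so $u$ and $a$ exist up to $t_*$. Moreover, $\norm{\tilde U}_X\le C\varepsilon_0$.

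\textbf{Step B: the bound in $Y$.} We write $h=-W_\mu*\dot a+h_1$, where
\[
h_1=T(\cdot)w_0-T*S(0)\big[(D_a\tilde F(a)-D_a\tilde F(0))\dot a\big]+\cT*Q(\tilde U,w).
\]
By Proposition~\ref{prop:wake}, \eqref{bilinear} and \eqref{free},
\[
\tnorm{W_\mu*\dot a}\le C\norm{\dot a}_{L^2},\qquad\tnorm{h_1}\le C\big(\norm{w_0}_X+\varepsilon_0\norm{\dot a}_{L^2}+\varepsilon_0\tnorm w\big).
\]
For small $\varepsilon_0$, Proposition~\ref{prop:volterra} gives the first estimate in B). It follows that $\tnorm{h_1}\le C(\norm{w_0}_X+\varepsilon_0\norm{\dot a}_{L^2})$.

\textbf{Step C: the amplitude equation.} Since $w=h+\tilde k_\mu*h$, we have
\[
\dot a-g(a)=\kappa\ell w=-\kappa\,\nu_\mu*\dot a+\kappa\ell(h_1+\tilde k_\mu*h_1).
\]
By Proposition~\ref{prop:gain}, the $L^2$ norm of this is at most $(\eta/2+C\varepsilon_0)\norm{\dot a}_{L^2}+C\norm{w_0}_X$. This proves A) for small $\varepsilon_0$.

\textbf{Step D: decay.} Under the assumptions of C), part B) shows that $\norm w_Y$ lies in $L^2\cap L^\infty(0,\infty)$. From \eqref{weq} we obtain
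\[
\norm{w(t)}_Y\le C(1+t)^{-5/8}+C\int_0^t(1+t-s)^{-5/8}|\dot a(s)|\,ds+C(\beta*\norm w_Y)(t).
\]
A convolution of two $L^2$ functions vanishes at infinity. This handles the second term, and also the third, after approximating $\beta$ in $L^1$ by $L^2$ functions. So $\norm{w(t)}_Y\to0$, and C) follows from \eqref{interpolation}. \qed

\subsection{Proof of Corollary~\ref{cor:exchange}}

We have $\frac d{dt}V(a)=-|\dot a|^2+(\dot a-g(a))\cdot\dot a$. So part A) with $\eta=1/2$ gives
\begin{equation}\label{energy}
V(a(t))+\tfrac14\norm{\dot a}^2_{L^2(0,t)}\le V(a_0)+C_0^2\norm{w_0}_X^2\qquad\text{for }t<t_* .
\end{equation}
We may decrease $\varepsilon_0$ without changing $C_0$. Since $D_ag(0,\mu_0)=0$, this makes
\[
\theta:=\sup\{|D_ag(a,\mu)|\mid|a|,|\mu-\mu_0|\le\varepsilon_0\}
\]
as small as we like.

\textit{i)} If $t_*=\infty$, then $\dot a\in L^2(0,\infty)$ by \eqref{energy}, and $g(a)\in L^2(0,\infty)$ by A). As $\dot a$ is bounded, we get $g(a(t))\to0$. The assertion now follows from C).

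\textit{ii)} By Sard's theorem, $V$ has a constant value $V_M$ on the connected set $M$. Fix $r>0$ such that the closed $r$-neighborhood $M_r$ of $M$ lies in $\{|a|<\varepsilon_0\}$ and contains no other zeros of $g$.

\textbf{Stability.} Suppose that $M$ consists of local minima. For small $r$ we have $V>V_M$ on $M_r\setminus M$, since a nearby point with $V=V_M$ would be a local minimum too. Write $u(0)=K(a_0)+w_0$ with $a_0\in M$ and $\norm{w_0}_X<\delta$. For small $\delta$, \eqref{energy} keeps $a$ in $M_r$, and $\sup_t\dist(a(t),M)\to0$ as $\delta\to0$. It also gives $\norm{\dot a}_{L^2}\le2C_0\delta$. By B) and \eqref{interpolation}, $w$ is uniformly small in $L^3\cap L^6$. Convergence to $K(M)$ follows from i).

\textbf{Instability.} Suppose that $a_*\in M$ is not a local minimum. Consider data with $\dist(a_0,M)<r$, $\norm{w_0}_X<\varepsilon_0$ and
\begin{equation}\label{below}
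C_0^2\norm{w_0}_X^2<V_M-V(a_0).
\end{equation}
By \eqref{energy} we have $\sup_tV(a(t))<V_M$. If $a$ stayed in $M_r$, it would approach $M$ by i), which is impossible. So there is a first time $t_1$ with $\dist(a(t_1),M)=r$. On $M_r$ we have $|V-V_M|\le\theta r^2$. Hence \eqref{energy} and \eqref{below} give $\norm{w_0}_X\le\sqrt\theta\,r$ and $\norm{\dot a}_{L^2(0,t_1)}\le2\sqrt\theta\,r$. If $\theta$ is small enough, B) yields $|\ell w(t_1)|\le r/2$. Thus
\[
|\ell(u(t_1)-K(a'))|=|a(t_1)-a'+\ell w(t_1)|\ge r/2\qquad\text{for all }a'\in M .
\]
The $\ell_j$ have compact support, so this bounds the distance to $K(M)$ in some $L^2(\Omega')$ from below.

It remains to satisfy \eqref{below} with $u(0)-K(a_*)$ small in $H^2$. By the curve selection lemma, there are an integer $n$ and points $a_0\to a_*$ with $V_M-V(a_0)\ge\delta^n$, where $\delta=|a_0-a_*|>0$. Put $\Phi=K(a_0)-K(a_*)$. By \eqref{param}, $\Phi=S(0)F$ with $F=G(K(a_0))-G(K(a_*))-\Psi g(a_0)$, and $\norm F_Z+\norm\Phi_\cD\le C\delta$. So Lemma~\ref{lem:far}iii) gives $\norm\Phi_p\le C_p\delta$ for $2<p\le q$. We choose
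\[
\tau=\delta^{-8n},\qquad w_0=-T(\tau)\Phi .
\]
By \ref{K1} with $p=24/11$, we have $\norm{w_0}_X\le C\tau^{-1/16}\delta=C\delta^{1+n/2}$. Thus \eqref{below} holds for small $\delta$. The initial perturbation is
\[
\Phi_\tau:=u(0)-K(a_*)=\Phi-T(\tau)\Phi=-\int_0^\tau T(s)A\Phi\,ds .
\]
Since $\norm{A\Phi}_\cR\le C\delta$, we have $\Phi_\tau\in D_2$, $\norm{A\Phi_\tau}_2\le C\delta$ and $\norm{\Phi_\tau}_{q'}\le C\tau\delta$. We interpolate the last bound with $\norm{\Phi_\tau}_p\le C_p\delta$, for $p>2$ close enough to $2$ depending on $n$. This gives $\norm{\Phi_\tau}_2\le C\delta^{1/2}$. Hence $\norm{\Phi_\tau}_{H^2}\to0$ as $\delta\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:sphere}}

The field $b$ is $O(2)$-invariant, so $\cF$ is equivariant. We choose the basis $\phi_1,\phi_2$ such that the group acts orthogonally on $a\in\R^2$. Since the rotations act non-trivially, the image of this action is the full orthogonal group of $\R^2$. Averaging $\psi$ and $\ell$ over the group preserves \eqref{normal} and makes them equivariant. By uniqueness, $K$ and $g$ are then equivariant. Hence $g(a,\mu)=f(|a|^2,\mu)a$ with $f$ analytic and $f(0,\mu_0)=0$, and $g=-\nabla_aV$ for
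\[
V(a,\mu)=-\frac12\int_0^{|a|^2}f(s,\mu)\,ds .
\]
Expanding \eqref{param} and pairing with $\phi_1^\dagger$, we find
\begin{equation}\label{landau}
\alpha=\pair{-\partial_1\phi_1+\Div Q(U_1,\phi_1)}{\phi_1^\dagger},\qquad\gamma=\pair{\Div Q(\phi_1,\phi_{11})}{\phi_1^\dagger}.
\end{equation}
Here $U_1=b+\partial_\mu K(0,\mu_0)$ is the derivative along the axisymmetric branch, and $\phi_{11}\in\cD$ solves $L\phi_{11}=P(\phi_1\cdot\nabla\phi_1)$ with $\ell\phi_{11}=0$.

Let $\gamma\ne0$. For small $\varepsilon_0$, the function $f(\cdot,\mu)$ is strictly monotone. So the zeros of $g(\cdot,\mu)$ are the origin and, if $\gamma(\mu-\mu_0)<0$ and $\mu$ is close to $\mu_0$, one circle. The statements on stability and instability follow from the sign of $f$ and Corollary~\ref{cor:exchange}ii).

If $\gamma<0$, then $V(\cdot,\mu)$ has a positive lower bound on $|a|=\varepsilon_0$, uniformly for $\mu$ near $\mu_0$. So \eqref{energy} gives $t_*=\infty$ whenever $a_0$ and $w_0$ are small, uniformly in $\mu$. Corollary~\ref{cor:exchange}i) then gives convergence to $K(0,\mu)$ or to the circle. For $\mu>\mu_0$, the data constructed in the instability proof for $M=\{0\}$ satisfy $\sup_tV(a(t))<V(0)$. These solutions therefore converge to the circle. \qed

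\end{document}
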